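# Sharp transference and decay estimates for self-dual vortices of arbitrary degree without equivariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the self-dual abelian Yang–Mills–Higgs equations in $1+2$ dimensions, linearized about an arbitrary multi-vortex. Lührmann, Palacios, Pusateri, Schlag and Shahshahani treated equivariant perturbations of the degree-one vortex. We prove a stronger form of their transference estimate for every vortex, with no symmetry and no spectral hypothesis. We also identify the functions whose distorted Fourier transform lies in $H^1$, and we find the exact growth rate of the flat profile. For perturbations with $m$-fold rotational symmetry, $t^{-1}$ dispersive decay holds if and only if $m\ge3$. Otherwise the sharp rate is $1/\log t$. The proofs use no numerics.

## 1. Introduction

The series [I, II, III] establishes asymptotic stability of the degree-one vortex under equivariant perturbations. Its linear part [II] rests on a reduction to ODEs and on a computer-assisted proof, in [I], that the threshold is not resonant. Here we drop the restrictions on the vortex and on the perturbation. Threshold resonances then cannot be avoided, and we determine exactly what they cost.

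### 1.1. The vortices and linearization

Write $z=x_1+ix_2$, $\nabla_A=\nabla-iA=(\mathbf D_1,\mathbf D_2)$, $\mathbf D=\mathbf D_1+i\mathbf D_2$ and $B=\operatorname{curl}A$. Let $p(z)$ be monic of degree $N\ge1$. By [JT, Ch. III], the Bogomolny equations
$$\mathbf D\phi=0,\qquad B=\tfrac12(1-|\phi|^2)$$
have a unique finite-energy solution $\phi=e^\kappa p$, $A=(\partial_2\kappa,-\partial_1\kappa)$ with $\kappa$ smooth and real. Every vortex of degree $N$ is gauge equivalent to one of these. Moreover $|\phi|<1$, and $\log|\phi|=O(e^{-|x|/2})$ at infinity. By elliptic regularity, the derivatives of $\log|\phi|$ decay at the same rate.

In Stuart's gauge [St], the linearized equation for $u=(\delta\phi,\ \delta A_2-i\delta A_1)$ is $(\partial_t^2+\mathbf L)u=F$, where
$$\mathbf L=\mathcal B^*\mathcal B=\begin{pmatrix}-\nabla_A^2+\frac32|\phi|^2-\frac12&-2\mathbf D_1\phi\\-2\overline{\mathbf D_1\phi}&-\Delta+|\phi|^2\end{pmatrix},\qquad \mathcal B=\begin{pmatrix}\mathbf D&\phi\\\bar\phi&2\partial_z\end{pmatrix}.$$
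For $p=z$ and $u=e^{i\theta}\mathbf v(r)$, these are the operators of [II]. The Bogomolny equations give $\mathbf D^*\mathbf D=-\nabla_A^2-B$ and
$$\mathcal B\mathcal B^*=\operatorname{diag}(1+\mathbf D^*\mathbf D,\ -\Delta+|\phi|^2).\tag{1.1}$$

Suppose that the zeros of $p$, with multiplicity, are invariant under multiplication by the $m$-th roots of unity $\zeta$. The *class $m$* consists of those $u$ with $u_1(\zeta z)=\zeta^Nu_1(z)$ and $u_2(\zeta z)=\zeta u_2(z)$. Thus $m=1$ imposes no condition. We write $m=\infty$ for equivariance.

A *threshold state* is a bounded solution of $\mathbf L\psi=\psi$. It is an *s-, p- or d-wave* if it is $O(|x|^{-j})$ but not $O(|x|^{-j-1})$, for $j=0,1,2$ respectively. Let $\mathcal Z_p$ be the space of threshold states that vanish at infinity and are orthogonal to the square-integrable ones. We say that a class has

- *type III* if it contains a p-wave;
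- *type II* if it contains no p-wave, but contains an s-wave or a d-wave;
- *type I* otherwise.

### 1.2. Main results

Implicit constants may depend on the vortex and on $m$. We write $P_c$ for the continuous spectral projection.

**Theorem 1.1 (Spectrum).** *The point spectrum of $\mathbf L$ lies in $[0,1]$ and has finite total multiplicity. The continuous spectrum is $[1,\infty)$ and is absolutely continuous. Moreover:*

1. *The class $m$ has type III if and only if $m\le2$.*
2. *For $m\ge3$, it has type II if and only if either $m=3$ and $N\ge2$, or $(-\Delta+|\phi|^2-1)f=0$ has a bounded solution that does not vanish at infinity.*
3. *If $m\ge3$ and $N\le2$, there is no such $f$.*

For example, the degree-one vortex $(Ue^{i\theta},a\,d\theta)$ has the p-wave $e^{-i\theta}(2aU/r^2,\,U^2/r)$, which satisfies Stuart's gauge condition. All classes $m\ge3$ of this vortex have type I.

**Theorem 1.2 (Distorted Fourier transform).** *There is a $2\times2$ matrix $E(x,\xi)$ with $\mathbf LE=\langle\xi\rangle^2E$ such that $f\mapsto\frac1{2\pi}\int E^*f\,dx$ is unitary from $P_cL^2$ onto $L^2$ and diagonalizes $\mathbf L$. For $j=0,1,2$ it is an isomorphism*
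$$\{f=P_cf:\ \langle x\rangle f\in H^j,\ f\perp\mathcal Z_p\}\longrightarrow\{h:\ \langle\xi\rangle^jh\in H^1\}.$$

The low-frequency asymptotics of the basis are given in Proposition 2.2 and Lemma 3.1.

To compare with the flat flow we remove the winding of $\phi$. Fix a radial $\eta\in C_c^\infty$ that is positive at the zeros of $p$. With $\varrho=(|\phi|^2+\eta^2)^{1/2}$, define the pointwise isometry
$$\mathcal Ju=(\bar\phi u_1/\varrho,\ u_2,\ -\eta u_1/\varrho).$$
The flat profiles of a function $v(t,x)$, and their norm, are
$$g_\pm=e^{\mp it\langle\nabla\rangle}(2i\langle\nabla\rangle)^{-1}(\pm\partial_t+i\langle\nabla\rangle)v,\qquad \mathcal E[v](t)=\sum_\pm\|\langle\xi\rangle^2\hat g_\pm(t)\|_{H^1_\xi}.$$
We measure the data by
$$\mathcal D(t)=\|\langle x\rangle u(0)\|_{H^2}+\|\langle x\rangle\partial_tu(0)\|_{H^1}+\|\langle x\rangle F\|_{L^1_s([0,t];H^1)}+\|s\langle x\rangle F\|_{L^2_s([0,t];H^1)}.$$
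Finally, set
$$\mu(t)=1\ \ \text{(type I)},\qquad \mu(t)=\sqrt{\log(2+t)}\ \ \text{(type II)},\qquad \mu(t)=\frac{\langle t\rangle^{1/2}}{\log(2+t)}\ \ \text{(type III)}.$$

**Theorem 1.3 (Transference).** *Let $u=P_cu$ solve $(\partial_t^2+\mathbf L)u=F$, and let $t\ge0$.*

1. *For every vortex, and with no symmetry,*
$$\mathcal E[\mathcal Ju](t)\lesssim\mathcal D(t)+t\,\|e^{-|x|/8}(u,\partial_tu)(t)\|_{L^2}.$$
2. *Suppose that the data and $F$ lie in the class $m$ and are orthogonal to $\mathcal Z_p$. (The orthogonality is automatic for $m\ge3$.) Then $\mathcal E[\mathcal Ju](t)\lesssim\mu(t)\mathcal D(t)$.*
3. *In all cases, $\mathcal E[\mathcal Ju](t)\lesssim\frac{\langle t\rangle}{\log(2+t)}\mathcal D(t)$.*

*The factor in (2) is optimal in every class, and the factor in (3) is optimal whenever $m\le2$. This holds for all large $t$, already with $F=0$.*

The profile used in [II] is that of $u$ itself. For it we obtain the following.

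**Corollary 1.4.** *For every vortex, and with no symmetry,*
$$\mathcal E[u](t)\lesssim\mathcal D(t)+t\|\langle x\rangle^{-1}u(t)\|_{H^1}+t\|\langle x\rangle^{-1}\partial_tu(t)\|_{L^2}.$$
*In a class of type I, $\mathcal E[u](t)\lesssim\log(2+t)\,\mathcal D(t)$.*

By Hölder's inequality, the first bound contains [II, Theorem 1.3], and it removes all the terms there that involve $\partial_sF$ or $\partial_s^2F$. Both the second bound and Theorem 1.3(2) apply in the setting of [II]. Unlike the estimate there, they have no norm of the solution on the right.

**Theorem 1.5 (Dispersion).** *For $f$ in the class $m$ and $t\ge2$,*
$$\|e^{\pm it\sqrt{\mathbf L}}P_cf\|_{L^\infty}\lesssim\|f\|_{W^{4,1}}\begin{cases}t^{-1},&m\ge3,\\(\log t)^{-1},&m\le2.\end{cases}$$
*There is a basis $\psi_j$ of $\mathcal Z_p$ such that, for every $f\in C_c^\infty$ and locally in $L^2$,*
$$e^{\pm it\sqrt{\mathbf L}}P_cf=\frac{8\pi e^{\pm it}}{\log t}\sum_j\langle f,\psi_j\rangle\psi_j+O(\log^{-2}t).\tag{1.2}$$
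*If $f\in C_c^\infty$ is orthogonal to $\mathcal Z_p$, then the left side is $O(t^{-1})$ in $L^\infty$.*

The four derivatives match the $L^1$ estimate that [II] prepares for use in [III]. We do not extend the sharper two-derivative dyadic estimate of [II]. We also leave open which vortices with $N\ge3$ admit the function $f$ of Theorem 1.1(2). Both alternatives are covered by the theorems.

### 1.3. Outline of the proofs

We add an auxiliary field of opposite charge. A unitary change of frame then turns $\mathbf L$ into a short-range perturbation $1-\Delta+V$ of the flat operator. A finite-dimensional reduction, holomorphic in $\log k$, describes the Fourier basis at low frequency $k$.

For transference we use the flat Duhamel formula with source $Vv$, where a weight $x$ costs a factor of time. On the mean-zero part of the source we integrate by parts in time. The boundary term is the local norm in Theorem 1.3(1). The mean of the source gains a factor $1/\log k$, which is enough for a Hardy inequality.

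### 1.4. Related works

The closest work is [II]. We take from it the formulation of transference and the use of logarithmic Hardy inequalities. For earlier transference arguments, see [DK]. The identity (1.1) goes back to the physics literature; see [AGM].

The null states of the Pauli operator $\mathbf D^*\mathbf D$ are those of Aharonov and Casher [AC]. Kovařík [Ko] obtained threshold expansions and local decay rates for Pauli operators by a Grushin reduction. The slow decay in (1.2) is the same phenomenon.

For two-dimensional threshold expansions, see [JN, CD]. For scalar potentials, the effect of p-waves on dispersion and on $L^p$ bounds for wave operators is described in [EG, Ya]; see also [CMY]. Our change of frame uses the familiar fact that $SU(2)$ is simply connected.

### 1.5. Organization of the paper

Section 2 constructs the Fourier basis and proves Theorem 1.1. Section 3 proves Theorem 1.5 and the local decay estimates. Section 4 proves the weighted part of Theorem 1.2, Theorem 1.3 and Corollary 1.4. The appendix contains the flat estimates.

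## 2. Spectral and Distorted Fourier Theory

### 2.1. Reduction to a short-range system

On $L^2(\mathbb R^2;\mathbb C^3)$, define
$$G=\frac1\varrho\begin{pmatrix}\bar\phi&0&\eta\\0&\varrho&0\\-\eta&0&\phi\end{pmatrix},\qquad H=G\big((\mathbf L-1)\oplus(-\nabla_{-A}^2)\big)G^*.$$
The matrix $G$ is smooth and unitary, and $\mathcal Ju=G(u,0)$. Outside a compact set, $G=\operatorname{diag}(\bar\phi/|\phi|,1,\phi/|\phi|)$. Since $A-\nabla\arg\phi=(\partial_2,-\partial_1)\log|\phi|$, we have $H=-\Delta+V$. Here $V$ is a symmetric first-order operator whose coefficients, with all their derivatives, are $O(e^{-|x|/2})$.

The class $m$ extends to the condition $v(\zeta z)=\operatorname{diag}(1,\zeta,\zeta^N)v(z)$. The projection $\Pi$ onto it is an average over rotations, and it commutes with $\Delta$ and $V$.

A magnetic Schrödinger operator with smooth coefficients, whose field and potential are $o(|x|^{-1})$, has no positive eigenvalues [IU]. By (1.1), $H$ has none either.

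If $f$ is bounded and $\nabla_{-A}^2f=0$, then
$$\int\vartheta^2|\nabla_{-A}f|^2\le4\|f\|_\infty^2\int|\nabla\vartheta|^2$$
for every cutoff $\vartheta$. Logarithmic cutoffs give $\nabla_{-A}f=0$, and then $f=0$ because $B>0$. So the eigenfunctions and threshold states of $1+H$ are the images under $\mathcal J$ of those of $\mathbf L$. We identify them, and it suffices to prove the upper bounds for $H$.

### 2.2. Threshold states

Let $\mathcal Z$ be the space of bounded solutions of $H\psi=0$, and let $G_0$ be convolution with $-\frac1{2\pi}\log|x|$. By Liouville's theorem, $\psi\in\mathcal Z$ if and only if
$$\psi=c_\psi-G_0V\psi,\qquad\int V\psi=0$$
for a constant $c_\psi$. Put
$$d_\psi=\int x\otimes V\psi,\qquad Q_\psi(\omega)=\int\big((\omega\cdot x)^2-\tfrac12|x|^2\big)V\psi.$$
Expanding the logarithm gives
$$\psi(r\omega)=c_\psi-\frac{\omega\cdot d_\psi}{2\pi r}-\frac{Q_\psi(\omega)}{2\pi r^2}+O(r^{-3}).\tag{2.1}$$
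We write $\mathcal Z=\mathcal Z_s\oplus\mathcal Z_p\oplus\mathcal Z_e$, where $\mathcal Z_e=\mathcal Z\cap L^2$ and $\mathcal Z_s$ is a $\Pi$-invariant complement.

*Proof of Theorem 1.1(1)–(3).* By (1.1), the threshold states of $\mathbf L$ are the functions $\mathcal B^*(f_1,f_2)$ with $f_1,f_2$ bounded and
$$\mathbf D^*\mathbf Df_1=0,\qquad(-\Delta+|\phi|^2-1)f_2=0.$$
The cutoff argument above gives $\mathbf Df_1=0$. Hence $e^{-\kappa}f_1$ is a polynomial in $z$ of degree at most $N$.

Take $f_1=e^\kappa z^{N-j}$ with $0\le j\le N$. Then $\mathcal B^*(f_1,0)$ has second component $|\phi|^2z^{N-j}/p\sim z^{-j}$, and its first component is $O(|x|^{-j-1})$. It lies in the class $m$ exactly when $m\mid j+1$. Taking $j=1$ shows that the classes $m\le2$ have type III.

Now let $m\ge3$, so that $j\ge2$. The value $j=2$ occurs exactly when $m=3$ and $N\ge2$. The function $f_2$ is invariant under the rotations, so the scalar version of (2.1) gives $f_2=c+O(|x|^{-3})$ and $\nabla f_2=O(|x|^{-4})$. Also $\mathcal B^*(0,f_2)=(\phi f_2,-2\partial_{\bar z}f_2)$. Averaging a solution over rotations preserves $c$. This proves (1) and (2).

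In case (3) we have $p=z^N$. The profiles satisfy $U'=(N-a)U/r$ and $a'=rW/2$, where $W=1-U^2$ and $a$ increases from $0$ to $N$. We claim that
$$q:=ra'-a(N-a)>0\qquad(r>0).\tag{2.2}$$
Direct differentiation gives $q'=rb$ with $b=\frac{N+2}2W-(N-a)$, and
$$(Ib)'=\tfrac12IrW\Big(1-(N+2)^2\frac{U^2}{r^2}\Big),\qquad I=\exp\Big(-(N+2)\int_0^r\frac{U^2}s\,ds\Big).$$
The logarithmic derivative of $U/r$ is $(N-1-a)/r$. So the set $\{U/r>1/(N+2)\}$ is a bounded interval. The function $Ib$ starts at $1-N/2\ge0$, decreases only on this interval, and finally increases to $0$. If $N=2$, it increases initially. Hence $b$ is first positive and then negative. Since $q(0)=q(\infty)=0$, (2.2) follows.

By averaging, we may assume that $f$ is radial. Then $y=rf'$ vanishes at $0$ and at $\infty$. As a function of $a\in(0,N)$, it satisfies $y_a=-2f$ and $-y_{aa}=2y/(ra')$. With $y_0=a(N-a)$,
$$\int_0^N\Big(\frac2{ra'}-\frac2{y_0}\Big)y^2\,da=\int_0^N\Big(y_a^2-\frac{2y^2}{y_0}\Big)da=\int_0^Ny_0^2\big((y/y_0)_a\big)^2da\ge0.$$
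By (2.2), $y=0$, and so $f=0$. ∎

### 2.3. The Fourier basis away from the threshold

We use the norms $\|f\|_{X_\pm^j}=\|e^{\pm\langle x\rangle/8}f\|_{H^j}$ and write $X_\pm=X^0_\pm$. Put $\xi=k\omega$ with $|\omega|=1$, and $R_\pm(k)=(-\Delta-k^2\mp i0)^{-1}$.

We use the Agmon–Kuroda theory [Ag, Ku], which applies to systems with principal part $-\Delta$. Since $H$ has no positive eigenvalues, it gives the following.

- The operators $1+VR_\pm(k)$ are invertible on $X_+$ for all $k>0$.
- The continuous spectrum of $H$ is $[0,\infty)$ and is absolutely continuous.
- Let $T_\pm=(1+VR_\pm)^{-1}V$ and
$$e(\cdot,\xi)=(1-R_+T_+)e^{ix\cdot\xi},\qquad \mathcal Ff(\xi)=\frac1{2\pi}\int e(x,\xi)^*f(x)\,dx.$$
Then $\mathcal F$ is unitary from $P_cL^2$ onto $L^2$ and conjugates $H$ to $|\xi|^2$. Moreover $\mathcal F^*\hat f=\lim_{t\to-\infty}e^{itH}e^{it\Delta}f$.

The projection $\mathcal J\mathcal J^*$ commutes with $H$ and equals $P_0=\operatorname{diag}(1,1,0)$ outside a compact set. The last formula therefore gives $\mathcal J\mathcal J^*\mathcal F^*=\mathcal F^*P_0$. So the first two columns of $\mathcal J^*e$ form the matrix $E$ of Theorem 1.2.

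**Lemma 2.1.** *For each $k_1>0$, the operators $T_\pm(k)$ and $\partial_kT_\pm(k)$ are bounded from $X^1_-$ to $X_+$, and from $X_-^{1/2}$ to $X_+^{-1/2}$, uniformly in $k\ge k_1$.*

*Proof.* Let $(H-k^2\mp i\epsilon)v=f$ with $0<\epsilon\le1\le k$. Put
$$\alpha=\|\langle x\rangle^{-3/2}\nabla v\|_2,\qquad\beta=\|\langle x\rangle^{-3/2}v\|_2,\qquad n=\|\langle x\rangle^{3/2}f\|_2.$$
Pairing the equation with $v$ gives $\epsilon\|v\|_2\|v\|_{H^1}\lesssim kn\beta$.

Next pair it with $Mv$, where $M=\nabla\langle x\rangle\cdot\nabla+\frac12\Delta\langle x\rangle$. We have $\operatorname{Hess}\langle x\rangle\ge\langle x\rangle^{-3}$ and $\Delta^2\langle x\rangle=O(\langle x\rangle^{-3})$, while $[V,M]$ is of first order with rapidly decaying coefficients. Hence $\alpha^2\lesssim\alpha\beta+\beta^2+n(\alpha+k\beta)$.

Finally, pairing with $\langle x\rangle^{-3}v$ gives $k^2\beta^2\lesssim\alpha^2+\beta^2+n\beta$. So $\alpha+k\beta\lesssim n$ for large $k$.

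It follows that $(1+VR_\pm)^{-1}=1-V(H-k^2\mp i0)^{-1}$ is uniformly bounded on $X_+$ for $k\ge k_1$. By (A.3), so is its $k$-derivative. The second assertion follows from $T_+^*=T_-$ by interpolation. ∎

### 2.4. The Fourier basis at low frequency

Set $\ell=\frac i4-\frac1{2\pi}(\log\frac k2+\gamma_E)$, where $\gamma_E$ is Euler's constant. We regard $k$ as a function of $\ell$ in the sector $\Sigma=\{|\arg\ell|<\pi/4,\ |\ell|>C\}$, with $C$ large. This sector covers all small positive $k$ and all small positive imaginary $k$.

A holomorphic function on $\Sigma$ with values in a Banach space is *admissible* if it equals a constant plus $O(1/|\ell|)$. We write $\mathcal O(k^a\ell^b)$ for $k^a\ell^b$ times an admissible function. Cauchy's estimate on discs of radius comparable to $|\ell|$ shows that
$$\|\partial_k\Phi\|\lesssim k^{-1}|\ell|^{-2}\qquad\text{for admissible }\Phi\text{ and }0<k\le k_0,\tag{2.3}$$
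where $k_0$ is small and fixed. In particular, admissible functions have bounded variation on $(0,k_0)$.

The series for the Hankel function gives, as operators from $X_+$ to $X^2_-$,
$$R_+(k)f=\ell\int f+G_0f+\mathcal Rf,\qquad \mathcal R=k^2\big(-\tfrac\ell4|x-y|^2+G_1\big)+\mathcal O(k^4\ell),$$
with $G_1$ independent of $k$.

**Proposition 2.2.** *Fix a class. In $X^2_-$, and together with all $\omega$-derivatives,*
$$\Pi e(\cdot,k\omega)=\Phi_0(k)+\Psi_0(k,\omega)+\frac{\Psi_1(k,\omega)}{k\ell}+\mathcal O(k\ell),\tag{2.4}$$
*where $\Phi_0,\Psi_0,\Psi_1$ are admissible and have the following properties.*

1. *$\Psi_0$ is even in $\omega$ and has columns in $\mathcal Z_p\oplus\mathcal Z_e$.*
2. *$\Psi_1$ is odd in $\omega$. If $\psi_j$ is a basis of $\Pi\mathcal Z_p$ for which the $d_{\psi_j}$ are orthonormal, then*
$$\Psi_1\mathbf v=2i\sum_j\psi_j\big(\langle\omega\otimes\mathbf v,d_{\psi_j}\rangle+\mathcal O(1/\ell)\big).$$
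3. *$\int V\Phi_0\,dx$ and $\int V\Pi e\,dx$ are $\mathcal O(1/\ell)$. The odd part in $\omega$ of the latter is $\mathcal O(k)$.*
4. *In types I and II, $e_0(\omega)=\lim_{k\to0}\Pi e$ has columns in $\Pi\mathcal Z$. It vanishes identically exactly in type I.*

*Proof.* All functions and constant vectors below are projected by $\Pi$.

*Step 1: reduction.* Let $\Phi=\Pi e\,\mathbf v$ and $c=\mathbf v-\ell\int V\Phi$. The equation $(1+R_+V)\Phi=e^{ix\cdot\xi}\mathbf v$ becomes
$$(\mathcal M_0+\mathcal M_1)(\Phi,c)=\vec r:=\big((e^{ix\cdot\xi}-1)\mathbf v,\ \mathbf v/\ell\big),$$
where
$$\mathcal M_0(\Phi,c)=\Big(\Phi+G_0V\Phi-c,\ \int V\Phi\Big),\qquad\mathcal M_1(\Phi,c)=(\mathcal RV\Phi,\ c/\ell).$$
On $X_-^2\oplus\mathbb C^3$, the operator $\mathcal M_0$ is the identity plus a compact operator. Its kernel consists of the vectors $\vec\psi=(\psi,c_\psi)$ with $\psi\in\mathcal Z$. The functionals
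$$\Lambda_\psi(f,b)=\langle f,V\psi\rangle-\langle b,c_\psi\rangle$$
annihilate its range, and $\Lambda_\psi=0$ only for $\psi=0$. By the Fredholm alternative, the range is their common kernel.

Choose a bounded $\mathcal G$ such that $\mathcal M_0\mathcal G$ is a projection onto that range, and put $K=(1+\mathcal M_1\mathcal G)^{-1}$. Then
$$(\Phi,c)=\vec\psi+\mathcal Gy,\qquad y=K(\vec r-\mathcal M_1\vec\psi),$$
is a solution provided that
$$\Lambda_{\psi'}K\mathcal M_1\vec\psi=\Lambda_{\psi'}K\vec r\qquad\text{for all }\psi'\in\mathcal Z.\tag{2.5}$$

*Step 2: the finite matrix.* We have $\mathcal M_1=\mathcal O(1/\ell)$ and $K=1-\mathcal M_1\mathcal GK$. If $c_\psi=0$, then $\mathcal M_1\vec\psi$ and $\Lambda_\psi\mathcal M_1$ are $\mathcal O(k^2\ell)$. Moreover,
$$\Lambda_{\psi'}\mathcal M_1\vec\psi=-\ell^{-1}\langle c_\psi,c_{\psi'}\rangle+\tfrac12k^2\ell\langle d_\psi,d_{\psi'}\rangle+k^2\langle G_1V\psi,V\psi'\rangle+\mathcal O(k^4\ell).$$
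Suppose that $\psi,\psi'\in\mathcal Z_p\oplus\mathcal Z_e$ and that one of them lies in $\mathcal Z_e$. Then
$$\langle G_1V\psi,V\psi'\rangle=\langle\psi,\psi'\rangle.\tag{2.6}$$
Indeed, for $k=i\epsilon$,
$$k^{-2}\langle\mathcal RV\psi,V\psi'\rangle=\int\frac{\widehat{V\psi}\cdot\overline{\widehat{V\psi'}}}{|\xi|^2(|\xi|^2+\epsilon^2)}\,d\xi.$$
The numerator is $O(|\xi|^3)$ at the origin and $\hat\psi=-|\xi|^{-2}\widehat{V\psi}$, so we may let $\epsilon\to0$.

Choose bases of $\mathcal Z_s$, $\mathcal Z_p$ and $\mathcal Z_e$ that are orthonormal with respect to $c_\psi$, $d_\psi$ and $L^2$, respectively. Multiply the three groups of equations (2.5) by $-\ell$, $2/(k^2\ell)$ and $k^{-2}$. The matrix of the system becomes
$$\begin{pmatrix}I+\mathcal O(1/\ell)&\mathcal O(k^2\ell^2)&\mathcal O(k^2\ell)\\\mathcal O(1)&I+\mathcal O(1/\ell)&\mathcal O(k^2\ell)\\\mathcal O(1)&\mathcal O(k^2\ell^2)&I+\mathcal O(k^2\ell^2)\end{pmatrix}.$$
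Its limit is unipotent, so it has an admissible inverse.

Thus $\mathcal M_0+\mathcal M_1$ is surjective on $\Sigma$, and it is invertible because its index is zero. For imaginary $k$, this shows that eigenvalues of $H$ do not accumulate at $0$. The proof of Theorem 1.1 is now complete.

*Step 3: solving.* We split $\vec r$ into three parts. In each case we apply the inverse matrix and then substitute back into the first, third and second rows. Denote the coordinates of $\psi$ by $(a_s,a_p,a_e)$.

- For $(0,\mathbf v/\ell)$, the normalized right side is $\big(\langle\mathbf v,c_{\psi'}\rangle+\mathcal O(1/\ell),\ \mathcal O(1/\ell),\ \mathcal O(1)\big)$. Hence $\psi=\mathcal O(1)$, $a_s=\langle\mathbf v,c_{\psi'}\rangle+\mathcal O(1/\ell)$ and $y=\mathcal O(1/\ell)$. This solution is $\Phi_0\mathbf v$.
- For $((\cos(x\cdot\xi)-1)\mathbf v,0)$, it is $\big(\mathcal O(k^2\ell),\ \mathcal O(1/\ell),\ \mathcal O(1)\big)$. Hence $a_p,a_e=\mathcal O(1)$, while $a_s,y=\mathcal O(k^2\ell^2)$. This gives $\Psi_0$.
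- For $(i\sin(x\cdot\xi)\mathbf v,0)$, it is $\big(\mathcal O(k\ell),\ \frac{2i}{k\ell}\langle\omega\otimes\mathbf v,d_{\psi'}\rangle+\mathcal O(k),\ \mathcal O(k\ell)\big)$. Hence $a_s,a_e=\mathcal O(k\ell)$, $y=\mathcal O(k)$, and $a_p$ is as stated in (2).

This proves (2.4), (1) and (2). In the three cases $c$ is $\mathcal O(1)$, $\mathcal O(k^2\ell^2)$ and $\mathcal O(k\ell)$, which gives (3).

*Step 4: the limit.* Let $\Pi\mathcal Z_p=0$. If $\Pi\mathcal Z_s\ne0$, the formula for $a_s$ shows that $e_0\not\equiv0$.

Otherwise $e_0\mathbf v\in\mathcal Z_e$ and $\ell\int V\Phi\to\mathbf v$. Applying $\Lambda_{\psi'}$ to the equation, with $\psi'\in\Pi\mathcal Z_e$, gives
$$\langle\mathcal RV\Phi,V\psi'\rangle=\langle(e^{ix\cdot\xi}-1)\mathbf v,V\psi'\rangle.$$
Divide by $k^2$, let $k\to0$, and use (2.6). The result is
$$\langle e_0(\omega)\mathbf v,\psi'\rangle=-\tfrac12\langle\mathbf v,Q_{\psi'}(\omega)\rangle.$$
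Together with (2.1), this proves (4). ∎

From now on, $\chi(k)$ is a smooth decreasing cutoff that equals $1$ for $k\le k_0/2$ and $0$ for $k\ge k_0$. We write $\|\cdot\|_{\rm lo}$ for the norm of $L^2((0,k_0),k\,dk)$.

## 3. Estimates for the Linear Evolution

### 3.1. Dispersive estimates

Let $\|b\|_{BV}$ denote the supremum of $|b|$ plus the total variation of $b$ in $k$.

**Lemma 3.1.** *For $0<k\le k_0$,*
$$\Pi e(x,k\omega)=\Pi e^{ix\cdot\xi}+e^{ik|x|}\langle kx\rangle^{-1/2}\Big(b_0+\frac{b_1}{k\ell}\Big).$$
*Here $b_0$ and $b_1$, with all their $\omega$-derivatives, are bounded in $BV$ uniformly in $x$ and $\omega$. The function $b_1$ is odd in $\omega$, and it can be taken to be zero in types I and II.*

*Proof.* Put $L_x(k)=\frac1{2\pi}\log_+\frac1{k\langle x\rangle}$. We claim that
$$\big\|e^{-ik|x|}\langle kx\rangle^{1/2}R_+(k)(x,y)-L_x\big\|_{BV}\lesssim\langle y\rangle^2(1+|x-y|^{-1/2}).$$
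For $k\langle x\rangle\le1$, use that $\frac i4H_0^{(1)}(s)+\frac1{2\pi}\log s$ is Lipschitz. For $k\langle x\rangle\ge1$, use that $s^{1/2}e^{-is}H^{(1)}_0(s)$ has bounded variation on $(0,\infty)$, and that $\big||x-y|-|x|\big|\le|y|$.

The right side of the claim is bounded in $X_-$, uniformly in $x$. The quotient $L_x/\ell$ is uniformly bounded in $BV$, since $L_x/\log k$ is bounded and monotone.

Now $\Pi e-\Pi e^{ix\cdot\xi}=-R_+V\Pi e$. By Proposition 2.2, the even parts of $V\Pi e$ and of $\ell\int V\Pi e$ are admissible. So are the odd parts, after multiplication by $k\ell$ in type III. The lemma follows from Minkowski's inequality and (2.3). ∎

*Proof of Theorem 1.5.* We treat the sign $+$.

*Low frequencies.* For every interval $I\subset(0,1)$ and $|\rho|\le2r$,
$$\Big|\int_Ie^{i(t\langle k\rangle-k\rho)}\langle kr\rangle^{-1/2}k\,dk\Big|\lesssim t^{-1}.\tag{3.1}$$
Indeed, on $k\ge4|\rho|/t$ the function $(t/\langle k\rangle-\rho/k)^{-1}$ has $BV$ norm $O(1/t)$, and we integrate by parts. On $k\le4|\rho|/t$ the amplitude is increasing and $O(t^{-1/2})$, and van der Corput's lemma gives another factor $t^{-1/2}$. The bound (3.1) persists if we insert a factor that is bounded in $BV$.

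The low-frequency kernel is
$$\frac1{4\pi^2}\int e^{it\langle k\rangle}\chi(k)\,\Pi e(x,\xi)\,(\Pi e(y,\xi))^*\,d\xi.$$
Insert Lemma 3.1. By stationary phase on the circle,
$$\int e^{ik\omega\cdot x}b\,d\omega=\sum_\pm e^{\pm ik|x|}\langle kx\rangle^{-1/2}b_\pm,$$
with $b_\pm$ bounded in $BV$. In types I and II, the $\omega$-integral in the kernel is therefore a sum or an average of terms
$$e^{ik(\pm r_1\pm r_2)}\langle kr_1\rangle^{-1/2}\langle kr_2\rangle^{-1/2}b(k).$$
Now (3.1) applies with $r=\max(r_1,r_2)$.

In type III these terms carry an extra factor $k^{-2}|\ell|^{-2}$. The region $k<t^{-1/4}$ contributes $O(1/\log t)$ by direct integration. The remaining region contributes $O(t^{-1/4})$ by van der Corput's lemma.

*High frequencies.* Since $\|(1+H)^2f\|_1\lesssim\|f\|_{W^{4,1}}$, it suffices to bound the kernel of $(1-\chi)(\sqrt H)(1+H)^{-2}e^{it\sqrt{1+H}}P_c$ by $1/t$. We use Stone's formula, with the resolvent written as $R_\pm-R_\pm T_\pm R_\pm$. The free term is controlled by the standard bound $\lambda^2/t$ for the flat flow at frequency $\lambda\gtrsim1$ [NS].

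For the other term, let $\Gamma(y)$ denote $e^{-\langle y\rangle/8}$ times $e^{\mp ik\langle x\rangle}R_\pm(k)(x,y)$, or times its $k$-derivative. The Hankel bounds give
$$\|\Gamma\|_{L^3}\lesssim k^{-1/2}\langle x\rangle^{-1/2},\qquad\|\Gamma\|_{W^{1,3/2}}\lesssim k^{1/2}\langle x\rangle^{-1/2}.$$
Hence $\|\Gamma\|_{H^{1/2}}^2\lesssim\|\Gamma\|_{L^3}\|\Gamma\|_{W^{1,3/2}}\lesssim\langle x\rangle^{-1}$. By Lemma 2.1, the kernel of $R_\pm T_\pm R_\pm$ is $e^{\pm ik\rho}\alpha(k)$, where $\rho=\langle x\rangle+\langle y\rangle$ and $|\alpha|+|\alpha'|\lesssim\rho^{-1/2}$.

On $k\sim\lambda$, the amplitude $k\langle k\rangle^{-4}\alpha$ has $BV$ norm $O(\lambda^{-2}\rho^{-1/2})$. If $\rho\ge ct$, the second derivative test bounds this dyadic piece by $\lambda^{-1/2}t^{-1}$. If $\rho<ct$ with $c$ small, the first derivative test gives $\lambda^{-2}t^{-1}$. Both bounds are summable.

*Localized data.* Let $f\in C_c^\infty$ and take $m=1$. By Proposition 2.2,
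$$\frac1{2\pi}\int e\,\mathcal Ff\,d\omega=\frac{4\pi}{k^2\log^2k}\Big(\sum_j\langle f,\psi_j\rangle\psi_j+O\Big(\frac1{|\log k|}\Big)\Big)\tag{3.2}$$
in $X^2_-$, and the $k$-derivative of the left side is $O(k^{-3}|\ell|^{-2})$. For $k>t^{-1/2}$ we integrate by parts. For $k<t^{-1/2}$ we replace $e^{it\langle k\rangle}$ by $e^{it}$. Both steps cost $O(\log^{-2}t)$. This proves (1.2), and it proves it in $X^2_-$ for the low-frequency part.

If $f\perp\mathcal Z_p$, then $\mathcal Ff$ is bounded in $BV$, and so is its odd part divided by $k\bar\ell$. This cancels the singular factor in Lemma 3.1, and (3.1) gives decay $t^{-1}$. ∎

### 3.2. Local energy decay

Put $\|h\|_*=\|\langle\xi\rangle^2h\|_{H^1}$. For a fixed sign $\sigma$, define
$$Y_h(k)=\frac1{2\pi}\int e(\cdot,k\omega)h(k\omega)\,d\omega,\qquad v_h(s)=\mathcal F^*[e^{i\sigma s\langle\xi\rangle}h]=\int_0^\infty e^{i\sigma s\langle k\rangle}Y_h\,k\,dk,$$
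and let $\mathfrak m_h(k)=\int VY_h\,dx$.

**Lemma 3.2.** *Let $\lambda(k)$ satisfy $|\lambda|+k|\lambda'|\lesssim k^2/\langle k\rangle$.*

(a) *If $h=0$ for $k<k_0/2$, then $\|\langle s\rangle v_h\|_{L^2_sX^2_-}\lesssim\|h\|_*$.*

(b) *If $h=0$ for $k>k_0$, then $\mathfrak m_h(0+)=0$ and*
$$\|v_h\|_{L^2_sX^2_-}+\|\partial_s(se^{-i\sigma s}v_h)\|_{L^2_sX^2_-}+\|\ell\mathfrak m_h'\|_{\rm lo}\lesssim\|h\|_*,\qquad t\|\Pi v_h(t)\|_{X^2_-}\lesssim\mu(t)\|h\|_*.$$

(c) *For every $h$, we have $t\|v_{\lambda h}(t)\|_{X_-}\lesssim\|h\|_*$.*

(d) *If $h=\chi\mathcal Fw$ with $w\in C_c^\infty$, then $\mathfrak m_h(0+)=0$ and, uniformly in $s$,*
$$\|v_h(s)\|_{X^2_-}+\|\partial_s(se^{-i\sigma s}v_h)\|_{X^2_-}+\|sv_{\lambda h}(s)\|_{X_-}+\|\ell\mathfrak m_h'\|_{\rm lo}\lesssim_w1.$$

*Proof.* In (a)–(c) we may assume by density that $h\in C_c^\infty(\mathbb R^2\setminus0)$. With $Z=\partial_k(\langle k\rangle Y_h)$,
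$$sv_h(s)=i\sigma\int e^{i\sigma s\langle k\rangle}Z\,dk,\qquad\int Z\,dk=0.\tag{3.3}$$
Put
$$\mathsf H(k)=\|\nabla h(k\cdot)\|_{L^2(S^1)}+\frac{\|h(k\cdot)\|_{L^2(S^1)}}{\min(1,k|\ell|)}.$$
The logarithmic Hardy inequality gives $\|\langle k\rangle^2\mathsf H\|_{L^2(k\,dk)}\lesssim\|h\|_*$.

For $k\ge k_0/2$, Lemma 2.1, (A.3) and the dual of (A.1) give
$$\|Y_h\|_{X^j_-}+\|Y_h'\|_{X^j_-}\lesssim k^{j-1/2}\,\mathsf H\qquad(j=0,1,2).$$
Plancherel's theorem in $s$ now gives (a).

For $k\le k_0$, the odd part of $h(k\cdot)$ has norm $O(k\mathsf H)$, by Poincaré's inequality on the circle. Only this part meets $\Psi_1$. Proposition 2.2 and (2.3) therefore give
$$\|Y_h\|_{X^2_-}+k\|Z\|_{X^2_-}+|\ell\mathfrak m_h'|\lesssim\mathsf H,\qquad\|\Pi Z\|_{X^2_-}\lesssim\mathsf H/\varpi,$$
where $\varpi=|\ell|$, $1$, $k|\ell|$ in types I, II, III respectively. The first estimate in (b) follows by Plancherel, since $\langle k\rangle-1\simeq k^2$. For the second, (3.3) gives
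$$t\|\Pi v_h(t)\|_{X^2_-}\lesssim\int_0^{k_0}\min(1,tk^2)\frac{\mathsf H}\varpi\,dk\lesssim\Big(\int_0^{k_0}\frac{\min(1,tk^2)^2}{\varpi^2k}\,dk\Big)^{1/2}\|h\|_*\lesssim\mu(t)\|h\|_*.$$
The same pointwise bounds show that $\partial_k(\langle k\rangle\lambda Y_h)\in L^1(dk;X_-)$, which proves (c).

In (d), Proposition 2.2 gives $\|Y_h\|_{X^2_-}+k\|Y_h'\|_{X^2_-}\lesssim k^{-2}|\ell|^{-2}$. Hence $kY_h$ and $\partial_k(\langle k\rangle\lambda Y_h)$ are integrable. One integration by parts proves the first three bounds; for the second we take $\lambda=\langle k\rangle-1$. Finally, we pair even parts with even parts and odd parts with odd parts in Proposition 2.2(3). This gives $\mathfrak m_h=O(1/|\ell|)$ and $\mathfrak m_h'=O(k^{-1}|\ell|^{-2})$. ∎

## 4. Transference Relations

For an interval $I$, define
$$\mathcal I_I[S]=\sum_\pm\Big\|\langle\xi\rangle\int_Ie^{\mp is\langle\xi\rangle}\hat S(s,\xi)\,ds\Big\|_{H^1_\xi}.$$
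Fix $\beta\in C_c^\infty$ with $\int\beta=1$. We will split $Vv_h$ as
$$Vv_{(1-\chi)h}+\Big(Vv_{\chi h}-\beta\int Vv_{\chi h}\Big)+\beta\int e^{i\sigma s\langle k\rangle}\mathfrak m_{\chi h}\,k\,dk,\tag{4.1}$$
which is the form required in Lemma A.3.

### 4.1. Proof of Theorem 1.2

By Section 2.3, it suffices to prove the weighted statement for $\mathcal F$.

*The direct bound.* Let $q(k)=R_-(k)f$. Then
$$\mathcal Ff(\xi)=\hat f(\xi)-\widehat{T_-q(k)}(\xi)=\hat f(\xi)-\frac1{2\pi}\int(Ve)^*q\,dx.$$
The first formula, together with Lemma 2.1, (A.1) and (A.4), gives
$$\|\langle\xi\rangle^j(1-\chi)\mathcal Ff\|_{H^1}\lesssim\|\langle x\rangle f\|_{H^j}\tag{4.2}$$
for $j=0$. Applying this to $(1+H)f$ gives the case $j=2$, and interpolation gives $j=1$. No orthogonality is needed here.

For $k\le k_0$, we insert (2.4), with $m=1$, into the second formula. Let $\|\cdot\|$ be the local norm of Lemma A.2. By Poincaré's inequality, for $W\in X_+$,
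$$|\langle q,W\rangle|\lesssim\Big|\int W\Big|\,\|q\|+\|W\|_{X_+}\|\nabla q\|.$$
So the contributions of $\Phi_0$ and of the remainder have $\xi$-gradient bounded by
$$\frac{\|q\|}{k|\ell|^2}+\frac{\|q'\|}{|\ell|}+\|\nabla q'\|.$$
This is controlled by (A.5).

The terms $\Psi_0$ and $\Psi_1$ contribute combinations of the functions $n(k)=\langle q(k),V\psi\rangle$ with $\psi\in\mathcal Z_p\oplus\mathcal Z_e$. The coefficients are $O(k^{-1})$ and have gradient $O(k^{-2})$. Since $\int V\psi=0$, (A.5) gives $\|n'/k\|_{\rm lo}\lesssim\|\langle x\rangle f\|_2$.

For $f\in C_c^\infty$ we have $n(0+)=\langle f,G_0V\psi\rangle=-\langle f,\psi\rangle$. By continuity, the same holds whenever $\langle x\rangle f\in L^2$. So our hypotheses give $n(0+)=0$, and Hardy's inequality gives $\|n/k^2\|_{\rm lo}\lesssim\|n'/k\|_{\rm lo}$. Since a point has zero capacity, $\chi\mathcal Ff\in H^1$ with the required bound.

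*The inverse bound.* Let $h\in C_c^\infty(\mathbb R^2\setminus0)$ and $\sigma=+$. We use $e=e^{ix\cdot\xi}-R_+Ve$ and
$$R_+(k)=\int_0^\infty e^{is(\langle k\rangle+i0)}\frac{\sin(s\langle\nabla\rangle)}{\langle\nabla\rangle}\,ds.$$
These give
$$\mathcal F^*h=\check h-\int_0^\infty\frac{\sin(s\langle\nabla\rangle)}{\langle\nabla\rangle}Vv_h(s)\,ds.$$
By (4.1) and Lemmas 3.2 and A.3,
$$\|\langle x\rangle\mathcal F^*h\|_{H^2}\lesssim\|h\|_*+\mathcal I_{(0,\infty)}[Vv_h]\lesssim\|h\|_*.$$
The case $j=0$ follows from $\mathcal F^*h=(1+H)\mathcal F^*(\langle\xi\rangle^{-2}h)$, and the case $j=1$ follows by interpolation. Finally, $\mathcal F^*h=H\mathcal F^*(|\xi|^{-2}h)$ is orthogonal to $\mathcal Z_p$. All of these statements extend by density. ∎

### 4.2. Proof of Theorem 1.3

Fix $t$, and write $v=\mathcal Ju$ and $\mathcal D=\mathcal D(t)$. At time $t$, the Cauchy data of $v$ are those of $v_{h_+}+v_{h_-}$. Here $v_{h_\sigma}$ is taken with the sign $\sigma$, and
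$$2h_\sigma=\mathcal Fv(0)-\frac{i\sigma}{\langle\xi\rangle}\Big(\mathcal F\partial_tv(0)+\int_0^te^{-i\sigma s\langle\xi\rangle}\mathcal F\mathcal JF(s)\,ds\Big).$$

*Step 1: the distorted profile.* Suppose first that the data and $F$ are orthogonal to $\mathcal Z_p$. We claim that $\|h_\sigma\|_*\lesssim\mathcal D$. By Theorem 1.2, only the term in which $\nabla_\xi$ falls on the phase needs an argument.

Let $\Theta(\tau,\xi)$ be the Fourier transform in $s$ of $1_{[0,t]}(s)\,s\langle\xi\rangle\mathcal F\mathcal JF(s)$. By (A.1), the squared norm of that term is at most a constant times
$$\int\frac{k^2}{\langle k\rangle^2}\|\Theta(\sigma\langle k\rangle,k\cdot)\|^2_{L^2(S^1)}\,k\,dk\lesssim\int\|\Theta(\tau)\|_{H^1}^2\,d\tau\lesssim\mathcal D^2.$$

For general data, choose $w_j=P_cw_j\in C_c^\infty$ with $\langle w_j,\psi_l\rangle=\delta_{jl}$. This is possible because the finitely many eigenfunctions and the $\psi_l$ are linearly independent. Subtracting multiples of the $w_j$ from the data and from $F(s)$, we get
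$$h_\sigma=h^0_\sigma+\sum_j\gamma_{\sigma j}(\langle\xi\rangle)\mathcal Fw_j,\qquad\|h^0_\sigma\|_*+\|\gamma_{\sigma j}\|_{L^\infty(1,\infty)}+\|\gamma_{\sigma j}'\|_{L^2(1,\infty)}\lesssim\mathcal D.$$
For $k\le k_0$ we have $|\mathcal Fw_j|\lesssim k^{-1}$ and $|\nabla\mathcal Fw_j|\lesssim k^{-2}$. Hardy's inequality for $(\gamma(\tau)-\gamma(1))/(\tau-1)$ then gives
$$\|\chi\,(\gamma_{\sigma j}(\langle\xi\rangle)-\gamma_{\sigma j}(1))\mathcal Fw_j\|_*\lesssim\mathcal D.$$
The high frequencies are controlled by (4.2) and (A.1). Hence
$$h_\sigma=h^1_\sigma+\chi\mathcal Fw_\sigma,\qquad w_\sigma=\sum_j\gamma_{\sigma j}(1)w_j,\qquad\|h^1_\sigma\|_*+\|w_\sigma\|_2\lesssim\mathcal D.\tag{4.3}$$

*Step 2: the flat profile.* Apply Theorem 1.2 to $h_\sigma-\mathcal Fw_\sigma$ with $j=2$, and to $\langle\xi\rangle h_\sigma-\mathcal Fw_\sigma$ with $j=1$. This gives $\mathcal E[v_{h_\sigma}](0)\lesssim\mathcal D$.

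The flat profiles of $v_{h_\sigma}$ satisfy
$$\partial_sg_\pm=\mp e^{\mp is\langle\nabla\rangle}(2i\langle\nabla\rangle)^{-1}Vv_{h_\sigma}.$$
Let $v^{\rm lo}_\sigma$ be the wave associated with $\chi h^1_\sigma+\chi\mathcal Fw_\sigma$. We use (4.1) with this low-frequency part. Lemma A.3 on $(0,t)$ and Lemma 3.2(a), (b), (d) give
$$\mathcal E[v](t)\lesssim\mathcal D+\sum_\sigma\Big(\sqrt t\,\|w_\sigma\|_2+t\|v^{\rm lo}_\sigma(t)\|_{X^1_-}\Big).\tag{4.4}$$

Under the hypotheses of (2), $w_\sigma=0$ and $v^{\rm lo}_\sigma=\Pi v^{\rm lo}_\sigma$. So (2) follows from Lemma 3.2(b). Statement (3) follows from the same lemma with $m=1$, together with the low-frequency form of (1.2).

*Step 3: proof of (1).* We may assume that $t$ is large. On the span of the $w_j$, the leading term of (1.2) is injective. By (4.3) and Lemma 3.2(b),
$$\frac{\|w_\sigma\|_2}{\log t}\lesssim\|v^{\rm lo}_\sigma(t)\|_{X_-}+\frac{\mathcal D}{\sqrt t\log t}.$$
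So the term $\sqrt t\,\|w_\sigma\|_2$ in (4.4) is dominated by the others.

Next consider $\frac12(v-i\sigma\partial_tv)(t)-v^{\rm lo}_\sigma(t)$ and $Hv_\sigma^{\rm lo}(t)$. Both are sums of waves $v_{\lambda h}(t)$ as in Lemma 3.2(c), (d). Indeed, at low frequency the multipliers are $\pm\frac12(\langle k\rangle-1)$ and $k^2$. So both functions are $O(\mathcal D/t)$ in $X_-$. By elliptic regularity,
$$t\|v^{\rm lo}_\sigma(t)\|_{X^1_-}\lesssim\mathcal D+t\|(v,\partial_tv)(t)\|_{X_-}.$$
This proves (1).

*Step 4: optimality.* The Fourier transforms of $x\partial_tv+t\nabla v$ and $x(\Delta-1)v+t\nabla\partial_tv$ are
$$\sum_\pm\mp e^{\pm it\langle\xi\rangle}\nabla_\xi(\langle\xi\rangle\hat g_\pm)\qquad\text{and}\qquad-i\sum_\pm e^{\pm it\langle\xi\rangle}\nabla_\xi(\langle\xi\rangle^2\hat g_\pm).$$
Therefore
$$\mathcal E[v]\simeq\|v\|_{H^2}+\|\partial_tv\|_{H^1}+\|x\partial_tv+t\nabla v\|_{H^1}+\|x(\Delta-1)v+t\nabla\partial_tv\|_{L^2}.\tag{4.5}$$
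In particular, $\mathcal E[v](t)\gtrsim t\|\nabla v(t)\|_{X_-}$.

No nonzero $\psi\in\mathcal Z$ is constant. Indeed, a constant in the range of $\mathcal J$ has the form $(0,c,0)$, and the equation then gives $(|\phi|^2-1)c=0$.

We now take $\sigma=+$, $F=0$ and $u=\mathcal J^*\Pi v_h$. By Theorem 1.2, the data are orthogonal to $\mathcal Z_p$ and $\mathcal D\lesssim\|h\|_*$. Below, $\psi\in\Pi\mathcal Z$ is nonzero, and $o(1)$ is measured in $X^2_-$.

- *Type I.* The factor $1$ is optimal by conservation of energy.
- *Type II.* Choose a smooth $\theta(\omega)$ with $\int e_0\theta\,d\omega\ne0$, and set
$$h=e^{-it\langle k\rangle}\,\frac{\chi(k)-\chi(\sqrt tk)}{tk^2}\,\theta(\omega).$$
On the support of $h$ we have $|\nabla h|\lesssim1/k$, so $\|h\|_*\lesssim\sqrt{\log t}$. On the other hand, $\mathcal Ju(t)=t^{-1}\log t\,(\psi+o(1))$.
- *Type III.* Choose $\theta$ with $\int\Psi_1(0,\omega)\theta\,d\omega\ne0$, and set
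$$h=e^{-it\langle k\rangle}\big(\chi(\sqrt tk)-\chi(2\sqrt tk)\big)\theta(\omega).$$
Then $\|h\|_*\lesssim1$, while $\mathcal Ju(t)=(\sqrt t\log t)^{-1}(\psi+o(1))$.

In each case $\mathcal E[\mathcal Ju](t)\gtrsim\mu(t)\mathcal D$.

For (3), take instead $h=\chi\mathcal Fw$, where $w=\Pi P_cw\in C_c^\infty$ is not orthogonal to $\mathcal Z_p$. Then $\mathcal D$ is finite, as in Step 2, and (1.2) gives $\mathcal E[\mathcal Ju](t)\gtrsim t/\log t$. ∎

### 4.3. Proof of Corollary 1.4

We have $u=\mathcal J^*v$ and $|\nabla^j\mathcal J|\lesssim\langle x\rangle^{-j}$. So (4.5) gives
$$\mathcal E[u]\lesssim\mathcal E[v]+t\|\langle x\rangle^{-1}v\|_{H^1}+t\|\langle x\rangle^{-1}\partial_tv\|_{L^2}.$$
The first bound now follows from Theorem 1.3(1). The second follows from Theorem 1.3(2) and the flat estimate
$$t\|\langle x\rangle^{-1}e^{\pm it\langle\nabla\rangle}g\|_2\lesssim\log(2+t)\|\langle x\rangle g\|_2.$$

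At high frequency, this estimate holds without the logarithm, by one integration by parts in $\xi$. At low frequency we use the $L^{p'}\to L^p$ bound $Ct^{-1+2/p}$ and apply Hölder's inequality twice. With $1/q=1/2-1/p$, we have $\|\langle x\rangle^{-1}\|_{L^q}^2\lesssim p$. Take $p=4+\log(2+t)$. ∎

## Appendix A. Estimates for the Flat Fourier Transform

We use the trace inequalities
$$k^{1/2}\|h(k\cdot)\|_{L^2(S^1)}\lesssim\|h\|_{H^1},\qquad\langle k\rangle^{1/2}\|\hat f(k\cdot)\|_{L^2(S^1)}\lesssim\|\langle x\rangle^2f\|_2.\tag{A.1}$$
The kernel of $R_\pm$ is a function of $k|x-y|$ that solves Bessel's equation. Hence
$$k\partial_kR_\pm f=x\cdot\nabla R_\pm f-\operatorname{div}R_\pm(xf),\qquad\nabla\partial_kR_\pm f=k\big(R_\pm(xf)-xR_\pm f\big).\tag{A.2}$$
Agmon's estimate [Ag] bounds $R_\pm:\langle x\rangle^{-1}L^2\to\langle x\rangle H^j$ by $Ck^{j-1}$, for $j=0,1,2$ and $k\ge k_1>0$. Together with (A.2), it gives
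$$\|R_\pm\|_{X_+\to X^j_-}+\|\partial_kR_\pm\|_{X_+\to X^j_-}\lesssim k^{j-1}.\tag{A.3}$$

For a function $a$ with values in a Hilbert space, let
$$\mathcal Ca(\lambda)=\int\frac{a(\nu)\,d\nu}{\nu-\lambda\mp i0}.$$
This operator is bounded on $L^2(\mathbb R)$.

**Lemma A.1.** *Let $a$ be supported in $[0,\frac12]$. Then, with norms in $L^2(0,\frac12)$,*
$$\|a\|_{L^1}+\|\lambda^{1/2}\mathcal Ca\|\lesssim\|\nu^{1/2}(\log\nu)a\|,\qquad\|\lambda^{-1/2}(\log\lambda)^{-1}\mathcal Ca\|\lesssim\|\nu^{-1/2}a\|.$$

*Proof.* Let $a_j$ be the norm of $\nu^{1/2}a$ on $\nu\sim2^{-j}$. It also bounds the $L^1$ norm of that piece of $a$. We use the $L^2$ boundedness of $\mathcal C$ for neighbouring dyadic pieces and the size of the kernel for the others. The norm of $\lambda^{1/2}\mathcal Ca$ on $\lambda\sim2^{-l}$ is then at most
$$C\sum_j\min(1,2^{j-l})\,a_j.$$
Hardy's inequality $\sum_l(\sum_{j>l}a_j)^2\lesssim\sum_jj^2a_j^2$ proves the first estimate. The second is its dual. ∎

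**Lemma A.2.** *Let $q=R_\pm(k)f$ and $\|q\|=\|\langle x\rangle^{-3}q\|_{L^2_x}$. Then*
$$\int_{k_0/2}^\infty\big(\|q\|^2+\|\nabla q\|^2+\|q'\|^2+\|\nabla q'\|^2\big)\,dk\lesssim\|\langle x\rangle f\|_2^2,\tag{A.4}$$
$$\Big\|\frac{\|q\|}{k|\ell|^2}+\frac{\|q'\|}{|\ell|}+\frac{\|\nabla q'\|}k\Big\|_{\rm lo}\lesssim\|\langle x\rangle f\|_2.\tag{A.5}$$

*Proof.* Write $R_\pm f$ in polar frequency coordinates. It is a Cauchy integral in $\nu=|\xi|^2$. By partial fractions, $kR_\pm f$ and $\nabla R_\pm f$ are sums of Cauchy integrals in $|\xi|$. The dual of (A.1) then gives
$$\int_0^\infty\big(k\langle k\rangle\|\langle x\rangle^{-2}R_\pm f\|_2^2+\|\langle x\rangle^{-2}\nabla R_\pm f\|_2^2\big)\,dk\lesssim\|f\|_2^2.$$
Together with (A.2), this proves (A.4) and the bound for $\nabla q'$ in (A.5).

Next we claim that
$$\big\|\,\|\langle x\rangle^{-2}\nabla R_\pm f\|_2/(k\ell)\,\big\|_{\rm lo}\lesssim\|f\|_2.$$
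For the part of $f$ with $|\xi|^2<\frac12$, this is the second estimate of Lemma A.1, because the gradient supplies the factor $\nu^{1/2}$. For the remaining part, it holds because $\|1/(k\ell)\|_{\rm lo}<\infty$.

Now (A.2) gives the bound for $q'$. The bound for $q$ follows from Hardy's inequality in the variable $\log(1/k)$, with the boundary value controlled by (A.4). ∎

**Lemma A.3.** *Let*
$$S=S_1+S_2+\beta(x)\int e^{i\sigma s\langle k\rangle}\mathfrak m(k)\,k\,dk,$$
*where $\int S_2\,dx=0$, $\mathfrak m$ is supported in $[0,k_0]$, and $\mathfrak m(0+)=0$. Let $I=(0,t)$ or $I=(0,\infty)$, and in the second case assume that $S$ decays rapidly in $s$. Then*
$$\begin{aligned}\mathcal I_I[S]\lesssim{}&\|\langle s\rangle S_1\|_{L^2(I;X^1_+)}+\|S_2\|_{L^2(I;X^1_+)}+\|\partial_s(se^{-i\sigma s}S_2)\|_{L^2(I;X_+)}\\&+\|\ell\mathfrak m'\|_{\rm lo}+t\|S_2(t)\|_{X_+},\end{aligned}$$
*where the last term is omitted if $I=(0,\infty)$.*

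*Proof.* Plancherel's theorem in $s$ and (A.1) give
$$\Big\|\int_Ie^{\mp is\langle\xi\rangle}\hat W(s,\xi)\,ds\Big\|_{L^2_\xi}\lesssim\|\langle x\rangle^2W\|_{L^2(I;L^2)}.\tag{A.6}$$
This controls the whole contribution of $S_1$. Since $\|\mathfrak m\|_\infty\lesssim\|\ell\mathfrak m'\|_{\rm lo}$, it also controls all the other contributions, except the term
$$\xi\int_Ie^{\mp is\langle\xi\rangle}s\hat S\,ds$$
that arises when $\nabla_\xi$ falls on the phase.

For $S_2$, put $W=se^{-i\sigma s}S_2$ and integrate by parts in $s$. This produces the multiplier $\xi/(\sigma\mp\langle\xi\rangle)$, which is $O(\langle\xi\rangle/|\xi|)$. Since $\hat W(s,0)=0$, we have $|\hat W|\lesssim|\xi|\,\|W\|_{X_+}$, and the same holds for $\partial_sW$. So the multiplier preserves both the $L^2$ bound and the trace bound behind (A.6). The boundary term is therefore $O(t\|S_2(t)\|_{X_+})$, and the remaining integral is $O(\|\partial_sW\|_{L^2(I;X_+)})$.

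For the last part of $S$, put $\nu=\langle k\rangle-1$ and $a=\partial_\nu(\langle k\rangle\mathfrak m)$. Then
$$s\int e^{i\sigma s\langle k\rangle}\mathfrak m\,k\,dk=i\sigma\int e^{i\sigma s(1+\nu)}a\,d\nu,\qquad\|\nu^{1/2}(\log\nu)a\|_{L^2}\lesssim\|\ell\mathfrak m'\|_{\rm lo}.$$
We now carry out the $s$-integration. Up to unimodular factors, each finite endpoint $s_0$ of $I$ contributes
$$\xi\,\hat\beta(\xi)\,\mathcal C[e^{i\sigma s_0\nu}a](\pm\sigma\langle\xi\rangle-1).$$
If $\pm\sigma=+$ and $|\xi|\le1$, put $\lambda=\langle\xi\rangle-1$. Then the radial part of $|\xi|^2d\xi$ is comparable to $\lambda\,d\lambda$, and Lemma A.1 applies. In all other cases the Cauchy integral is $O(\|a\|_{L^1})$, and $\hat\beta$ decays rapidly. ∎
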